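# Execution Tests and Abstract Executions: A Direct Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Xiong, Cerone, Raad and Gardner that their operational consistency models for key-value stores coincide with the declarative models on abstract executions. The proof covers both inclusions for all eleven models, from read atomicity to serialisability, and relies on no earlier result. Instead of maintaining the axioms along a trace, we construct an execution satisfying them once the trace has ended. A single lemma about dependency paths serves causal consistency, consistent prefix, parallel snapshot isolation and snapshot isolation. The corresponding results for dependency graphs and for programs follow.

## 1 Introduction

Consistency models for transactions are specified in two styles. A declarative specification constrains a graph describing a whole run, such as a dependency graph [4] or an abstract execution [5, 6]. An operational specification says when the next transaction may commit. Moving results from one style to the other requires a proof that they agree.

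Xiong et al. [1] define an operational semantics in which clients hold partial views of one multi-version key-value store (kv-store), and an *execution test* guards each commit. Their main theorem says that their tests admit exactly the stores allowed by the standard axioms on abstract executions. The proof [1, §5 and Appendices B–F] has four layers:

- an isomorphism between kv-stores and dependency graphs;
- translations between traces and sets of abstract executions;
- a simulation technique based on per-client invariants;
- a separate instance of that technique for each model.

Four of the models also pass through auxiliary axioms. Relating these to the standard axioms takes further lemmas and, for snapshot isolation, a result of Cerone and Gotsman [7].

We prove the theorem from four short lemmas, with no client invariants and no auxiliary axioms. After an overview (§2), we recall the semantics (§3) and the execution tests (§4). The entire proof is in §5. We then derive the results on dependency graphs and programs, as well as the general proof technique of [1] (§6).

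## 2 Overview

**Example.** Four different clients commit transactions $a,q,b,r$ in this order:

- $a$ writes $k_1$;
- $q$ reads $k_1$ from $a$;
- $b$ writes $k_2$;
- $r$ reads $k_2$ from $b$, and reads the initial version of $k_1$.

The execution test for snapshot isolation accepts this trace. The axioms require each transaction to see a prefix of one total order, called arbitration. Since $r$ sees $b$ but not $a$, arbitration must place $b$ before $a$. Thus a commit can force earlier transactions to be reordered, which makes the axioms awkward to maintain step by step.

**Proof outline.** A trace is already an abstract execution: the commit order is its arbitration, and the views are its visibility (Lemma 5.3). We may replace both relations without changing the store, provided three simple conditions hold (Lemma 5.4). The axioms imply the tests directly. Conversely, for seven models we only need to adjust the visibility of read-only transactions.

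For the other four, we consider the set of transactions having a dependency path to $t$, and show that $t$ sees every writer in this set (Lemma 5.5). For two models, this set serves as the visibility of $t$. For the remaining two, it is a cut that prevents the commit of $t$ from creating a cycle (Lemma 5.6), so one topological sort gives the arbitration order.

## 3 Operational Model

Transaction identifiers are $t_0$, the initialising transaction, and $t_{cl}^n$ for a client $cl$ and $n\in\mathbb N$. The *session order* $\mathsf{SO}$ relates $t_{cl}^n$ to $t_{cl}^m$ when $n<m$. A *fingerprint* $F$ is a non-empty set of reads $(\mathtt r,k,v)$ and writes $(\mathtt w,k,v)$, with at most one read and one write for each key $k$.

**Definition 3.1 (Kv-stores).** A *kv-store* $K$ maps each key to a list of versions. A version consists of a value, the transaction that wrote it, and the set of transactions that read it. We require the following.

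- Finitely many transactions occur in $K$.
- Each list starts with the value $v_0$ written by $t_0$, and $t_0$ reads nothing.
- A transaction writes at most one version of each key, and reads at most one.
- A client's versions of a key appear in session order. No transaction reads from itself or from a later transaction of its session.

The store $K_0$ contains only the initial versions, with no readers. A transaction of $K$ is a *writer* if it wrote some version, and is *read-only* otherwise.

**Definition 3.2 (Views).** A *view* of $K$ is a set of writers of $K$ that contains $t_0$.

In [1], a view is a set of versions that contains the initial ones, and contains all or none of the versions of each transaction. Taking their writers gives an inclusion-preserving bijection with the views above, which is unaffected by later commits.

**Definition 3.3 (Update).** Let $\mathsf{last}(K,u,k)$ be the last version of $k$ whose writer is in the view $u$. A fingerprint $F$ *agrees with* $u$ if $\mathsf{last}(K,u,k)$ has value $v$ for every $(\mathtt r,k,v)\in F$. The store $\mathsf{update}(K,u,F,t)$ is obtained by adding $t$ to the readers of $\mathsf{last}(K,u,k)$ for each key $k$ read in $F$, and appending a version with writer $t$ and no readers for each write in $F$.

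## 4 Consistency Models: Kv-stores

**Notation.** We write $R;R'$ for composition, and $R^?$ and $R^+$ for the reflexive and the transitive closure.

**Dependency relations.** A kv-store determines the following relations.

- $a\xrightarrow{\mathsf{WR}}t$ if $t$ reads a version written by $a$.
- $a\xrightarrow{\mathsf{WW}(k)}b$ if $a$'s version of $k$ precedes $b$'s. The union over all keys is $\mathsf{WW}$.
- $t\xrightarrow{\mathsf{RW}}b$ if $t\ne b$ and $t$ reads a version that precedes $b$'s version of the same key.

Edges of $\mathsf{WR}$ and $\mathsf{WW}$ start at writers. Edges of $\mathsf{WW}$ and $\mathsf{RW}$ end at writers. No edge of these relations, or of $\mathsf{SO}$, ends at $t_0$.

A view $u$ is *closed* under a relation $R$ if every writer with an $R$-path into $u$ belongs to $u$. The execution test $\mathsf{ET}_M$ of a model $M$ consists of a relation $R_M$, computed from the store and the fingerprint $F$ being committed, and of conditions on how the view may shift. Table 1 lists the tests.

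| Model $M$ | Relation $R_M$ | Shift | Axioms $\mathsf{Ax}_M$ |
|---|---|---|---|
| Read atomic (⊤) | $\emptyset$ | none | none |
| Monotonic reads (MR) | $\emptyset$ | mr | $\mathsf{VIS};\mathsf{SO}$ |
| Read your writes (RYW) | $\emptyset$ | ryw | $\mathsf{SO}$ |
| Monotonic writes (MW) | $\mathsf{SO}\cap\mathsf{WW}$ | none | $R_{\mathrm{MW}};\mathsf{VIS}$ |
| Writes follow reads (WFR) | $\mathsf{WR};(\mathsf{SO}\cap\mathsf{RW})^?$ | none | $R_{\mathrm{WFR}};\mathsf{VIS}$ |
| Update atomic (UA) | $\bigcup_{(\mathtt w,k,v)\in F}\mathsf{WW}(k)^{-1}$ | none | $\mathsf{WW}$ |
| Causal consistency (CC) | $\mathsf{SO}\cup\mathsf{WR}$ | mr, ryw | $\mathsf{SO}$, $\ \mathsf{VIS};\mathsf{VIS}$ |
| Parallel snapshot isolation (PSI) | $R_{\mathrm{UA}}\cup R_{\mathrm{CC}}\cup\mathsf{WW}$ | mr, ryw | $\mathsf{SO}$, $\ \mathsf{VIS};\mathsf{VIS}$, $\ \mathsf{WW}$ |
| Consistent prefix (CP) | $((\mathsf{SO}\cup\mathsf{WR});\mathsf{RW}^?)\cup\mathsf{WW}$ | mr, ryw | $\mathsf{SO}$, $\ \mathsf{AR};\mathsf{VIS}$ |
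| Snapshot isolation (SI) | $R_{\mathrm{UA}}\cup R_{\mathrm{CP}}\cup(\mathsf{WW};\mathsf{RW})$ | mr, ryw | $\mathsf{SO}$, $\ \mathsf{AR};\mathsf{VIS}$, $\ \mathsf{WW}$ |
| Serialisability (SER) | $\mathsf{WW}^{-1}$ | none | $\mathsf{AR}$ |

*Table 1. The tests and axioms matched in [1]. Each relation in the last column must be contained in visibility (§5).*

**Definition 4.1 (Traces).** An $\mathsf{ET}_M$-trace starts from $K_0$, with every client holding the view $\{t_0\}$. At each step, in store $K$, a client with view $u$ does one of two things.

1. It *advances* to a view of $K$ containing $u$.
2. It *commits* a fingerprint $F$ that agrees with $u$, provided $u$ is closed under $R_M$. It picks an identifier $t$ of its own, later than all of its identifiers in $K$. The store becomes $K'=\mathsf{update}(K,u,F,t)$. The client then takes any view $u'$ of $K'$ that meets the shift conditions of $M$:
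   - **mr:** $u\subseteq u'$;
   - **ryw:** $u'$ contains every writer $s$ of $K'$ with $s\xrightarrow{\mathsf{SO}^?}t$.

The consistency model $\mathsf{CM}(\mathsf{ET}_M)$ is the set of final stores of finite traces.

**Conventions.** Three details of [1] need comment.

1. We restrict $\mathsf{SO}$ to the transactions present. This does not affect closure, because a path through an absent identifier can be shortened by transitivity of $\mathsf{SO}$.

2. Like the soundness proof in [1, Appendix E], we exclude empty fingerprints. A transaction that accesses no key counts as a local step of its client. This is necessary for RYW, where an empty commit would let a client forget its own writes. It makes no difference to the other models: under mr an empty commit is just an advance, and with no shift condition the client could have taken the view $\{t_0\}$ at its previous commit. Deleting empty transactions from an abstract execution likewise preserves its store and the axioms.

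3. For WFR, the table in [1, Appendix A] has $\mathsf{SO}\cup\mathsf{RW}$ where the axiom in [1, Appendix F.4] has $\mathsf{SO}\cap\mathsf{RW}$. We read the union as a misprint. Our proof applies unchanged to the variant $R_{\mathrm{WFR}}=\mathsf{WR};\mathsf{SO}^?$, which also appears in that appendix.

## 5 Consistency Models: Abstract Executions

For a set $T$ of transactions containing $t_0$, let $\mathsf{Init}=\{t_0\}\times(T\setminus\{t_0\})$.

**Definition 5.1 (Abstract executions).** An *abstract execution* $X$ consists of:

- a finite set $T\ni t_0$ with a fingerprint $F_t$ for each $t\in T$, where $F_{t_0}$ just writes $v_0$ to every key;
- a strict total order $\mathsf{AR}\supseteq\mathsf{SO}$ on $T$, called *arbitration*;
- a relation $\mathsf{VIS}$, called *visibility*, with $\mathsf{Init}\subseteq\mathsf{VIS}\subseteq\mathsf{AR}$.

If $(\mathtt r,k,v)\in F_t$, then $t$ *reads $k$ from* the $\mathsf{AR}$-last writer of $k$ visible to $t$. We require that this writer wrote $v$ (*last-write-wins*).

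The store $K_X$ lists the versions written to each key in $\mathsf{AR}$ order, each with the transactions that read that key from its writer. The dependency relations of $X$ are those of $K_X$. We write $X\models\mathsf{Ax}_M$ if each axiom of $M$ is contained in $\mathsf{VIS}$, and put $\mathsf{CM}(\mathsf{Ax}_M)=\{K_X\mid X\models\mathsf{Ax}_M\}$.

**Theorem 5.2 (Xiong et al.).** *For every model $M$ in Table 1, $\mathsf{CM}(\mathsf{ET}_M)=\mathsf{CM}(\mathsf{Ax}_M)$.*

### 5.1 Relating Kv-stores and Abstract Executions

For $t\ne t_0$ in $X$, let $V(t)$ be the set of writers visible to $t$. Since $\mathsf{VIS}\subseteq\mathsf{AR}$, every non-empty $\mathsf{AR}$-prefix of $X$ is an abstract execution. Its dependency relations are the restrictions of those of $X$. Let $K_{<t}$ and $K_{\le t}$ be the stores of the prefixes ending just before $t$ and at $t$.

The set $V(t)$ is a view of $K_{<t}$, and $\mathsf{last}(K_{<t},V(t),k)$ is the version of the $\mathsf{AR}$-last writer of $k$ visible to $t$. Hence last-write-wins at $t$ says exactly that $F_t$ agrees with $V(t)$, and

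$$K_{\le t}=\mathsf{update}(K_{<t},V(t),F_t,t).\tag{1}$$

We say that $X$ *passes* $M$ if the following hold for all $t\neq t_0$.

- **(T1)** $V(t)$ is closed under $R_M$, computed from $K_{<t}$ and $F_t$.
- **(T2)** If $M$ has mr, then $V(s)\subseteq V(t)$ whenever $s\xrightarrow{\mathsf{SO}}t$.
- **(T3)** If $M$ has ryw, then $V(t)$ contains every writer $s$ with $s\xrightarrow{\mathsf{SO}}t$.

**Lemma 5.3 (Traces are executions).** $\mathsf{CM}(\mathsf{ET}_M)=\{K_X\mid X\text{ passes }M\}$.

*Proof.* Given a trace, let $\mathsf{AR}$ be the commit order, with $t_0$ first. Let the transactions visible to $t$ be the view with which $t$ commits. The choice of identifiers gives $\mathsf{SO}\subseteq\mathsf{AR}$. By (1) and induction, this is an abstract execution whose store is the final store of the trace. Condition (T1) is the check made at each commit. Under mr, a client's view never shrinks, which gives (T2). Under ryw, the view contains all the client's writers after each of its commits, and only grows until the next. This gives (T3).

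Conversely, let $X$ pass $M$. Commit its transactions in $\mathsf{AR}$ order, advancing the client's view to $V(t)$ just before $t$. After $t$, take the least permitted view: it consists of $t_0$, of $V(t)$ under mr, and of the writers $s\xrightarrow{\mathsf{SO}^?}t$ under ryw. By (T2) and (T3), this view is contained in $V(t')$ for the client's next transaction $t'$, so every advance is legal. By (T1) and (1), the commit of $t$ is legal and produces $K_{\le t}$. ∎

**Lemma 5.4 (Executions of a store).** *Take the transactions, fingerprints and dependency relations of a kv-store $K$. Let $\mathsf{AR}\supseteq\mathsf{SO}$ be a strict total order on these transactions, and let $\mathsf{Init}\subseteq\mathsf{VIS}\subseteq\mathsf{AR}$. These data form an abstract execution with store $K$ if and only if*

$$\mathsf{WW}\subseteq\mathsf{AR},\qquad \mathsf{WR}\subseteq\mathsf{VIS},\qquad \mathsf{VIS};\mathsf{RW}\text{ is irreflexive}.\tag{2}$$

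*Proof.* The first condition says that $\mathsf{AR}$ orders the writers of each key as $K$ does. Assume this, and suppose that in $K$ the transaction $t$ reads $a$'s version of $k$. Then $a$ is the last writer of $k$ visible to $t$ exactly when $a$ is visible to $t$ and no later writer of $k$ is. Since $t$ is never visible to itself, these requirements, taken over all reads, are the other two conditions. ∎

### 5.2 Completeness

We show that $\mathsf{CM}(\mathsf{Ax}_M)\subseteq\mathsf{CM}(\mathsf{ET}_M)$. By Lemma 5.3, it suffices to show that every $X\models\mathsf{Ax}_M$ passes $M$.

Every model with ryw has the axiom $\mathsf{SO}$, which gives (T3). Every model with mr satisfies $\mathsf{VIS};\mathsf{SO}\subseteq\mathsf{VIS}$, which gives (T2). Indeed, this is the axiom of MR, and in the other four such models $\mathsf{VIS}$ is transitive and contains $\mathsf{SO}$.

For (T1), it suffices to show that if $a\xrightarrow{R_M}b$ in $K_{<t}$ and $b$ is visible to $t$, then so is $a$. There is nothing to check for ⊤, MR and RYW.

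- **Edges of $R_{\mathrm{UA}}$, in UA, PSI and SI.** Here $a$ precedes $t$ and writes a key that $t$ writes. So $a\xrightarrow{\mathsf{WW}}t$, and $\mathsf{WW}$ is an axiom.
- **SER.** We have $a\xrightarrow{\mathsf{AR}}t$, and $\mathsf{AR}$ is an axiom.
- **MW and WFR.** The claim is the axiom.
- **Remaining edges in CC and PSI.** These lie in $\mathsf{VIS}$, which is transitive.
- **Remaining edges in CP and SI.** By the axiom $\mathsf{AR};\mathsf{VIS}$, it suffices to show $a\xrightarrow{\mathsf{AR}}b$. This holds for edges of $\mathsf{SO}$, $\mathsf{WR}$ and $\mathsf{WW}$. Any other edge has the form $a\xrightarrow{\mathsf{VIS}}s\xrightarrow{\mathsf{RW}}b$. If $b\xrightarrow{\mathsf{AR}^?}a$, then $b$ would be visible to $s$, contradicting (2). ∎

### 5.3 Soundness

We show that $\mathsf{CM}(\mathsf{ET}_M)\subseteq\mathsf{CM}(\mathsf{Ax}_M)$. Fix an execution $X$ that passes $M$. By Lemma 5.3, we need an execution with the same store that satisfies $\mathsf{Ax}_M$.

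Every writer of $k$ other than $t_0$ has a $\mathsf{WW}(k)^{-1}$ edge to $t_0$, which lies in every view. So (T1) gives

$$a\xrightarrow{\mathsf{WW}}t\ \Longrightarrow\ a\in V(t)\qquad\text{for UA, PSI and SI.}\tag{3}$$

For SER, the same argument puts every writer of $K_{<t}$ in $V(t)$.

Visibility edges that start at read-only transactions affect neither last-write-wins nor the store. This settles seven models.

**⊤, UA, MW and WFR.** Delete all such edges. The axiom of UA is (3). For MW and WFR, suppose $a\xrightarrow{R_M}b\xrightarrow{\mathsf{VIS}}t$. Then $a$ is a writer and $b\in V(t)$. The edge from $a$ to $b$ is witnessed by an $\mathsf{AR}$-increasing path, so it is present in $K_{<t}$. Hence $a\in V(t)$ by (T1).

**MR, RYW and SER.** Make each read-only transaction visible to all its $\mathsf{AR}$-successors. Each of the three axioms is contained in $\mathsf{AR}$, so its pairs that start at read-only transactions are now in $\mathsf{VIS}$. Its pairs that start at writers are in $\mathsf{VIS}$ by (T2), by (T3), and by the observation after (3), respectively.

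For the other four models, define

$$D=\begin{cases}\mathsf{SO}\cup\mathsf{WR}&\text{for CC, CP,}\\ \mathsf{SO}\cup\mathsf{WR}\cup\mathsf{WW}&\text{for PSI, SI,}\end{cases}\qquad Q=\begin{cases}D&\text{for CC, PSI,}\\ (D;\mathsf{RW}^?)\cup\mathsf{WW}&\text{for CP, SI.}\end{cases}$$

In every store $D\subseteq Q\subseteq R_M$, and in $X$ we have $D\subseteq\mathsf{AR}$. Let $Q_{<t}$ be $Q$ computed in $K_{<t}$. Let $S(t)$ be the set of transactions with a $Q_{<t}$-path, possibly empty, to some $d$ with $d\xrightarrow{D}t$.

**Lemma 5.5 (Last writer).** *Every writer in $S(t)$ belongs to $V(t)$. Consequently, $t\xrightarrow{\mathsf{RW}}b$ implies $b\notin S(t)$.*

*Proof.* Take a $Q_{<t}$-path from the given writer to some $d$ with $d\xrightarrow{D}t$, and let $w$ be the last writer on this path. By (T1), it suffices to show that $w\in V(t)$.

If $w=d$, use (T3), (2) or (3), according as the edge from $d$ to $t$ lies in $\mathsf{SO}$, $\mathsf{WR}$ or $\mathsf{WW}$.

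Otherwise, let $r$ follow $w$ on the path, so that all transactions from $r$ to $d$ are read-only. Since $\mathsf{WW}$ and $\mathsf{RW}$ end at writers, the edges from $w$ to $d$ lie in $\mathsf{SO}\cup\mathsf{WR}$. Since $\mathsf{WR}$ and $\mathsf{WW}$ start at writers, the edges from $r$ to $d$ and the edge from $d$ to $t$ lie in $\mathsf{SO}$. Thus

$$w\xrightarrow{\mathsf{SO}\cup\mathsf{WR}}r\xrightarrow{\mathsf{SO}}t.$$

If the first edge is in $\mathsf{SO}$, then $w\in V(t)$ by (T3). Otherwise $w\in V(r)\subseteq V(t)$ by (2) and (T2).

Finally, if $t\xrightarrow{\mathsf{RW}}b$, then $b$ is a writer, and $b\notin V(t)$ by (2). ∎

**CC and PSI.** Keep $\mathsf{AR}$, and put $\mathsf{VIS}'=\mathsf{Init}\cup D^+\subseteq\mathsf{AR}$. This relation is transitive and contains $D$, so the axioms hold. Since $D\subseteq\mathsf{AR}$, the $D^+$-predecessors of $t$ are exactly $S(t)$. By Lemma 5.5, and because no $\mathsf{RW}$ edge ends at $t_0$, the relation $\mathsf{VIS}';\mathsf{RW}$ is irreflexive. Lemma 5.4 now gives an execution with store $K_X$.

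**Lemma 5.6 (Cut).** *For CP and SI, the relation $Q$ is acyclic in $K_X$.*

*Proof.* We use induction along $\mathsf{AR}$. There are no edges in $K_0$. Suppose that $Q_{<t}$ is acyclic, and consider a $Q$-cycle in $K_{\le t}$.

Every $Q$-edge begins with an edge of $D\cup\mathsf{WW}\subseteq\mathsf{AR}$. So no edge leaves $t$, and the cycle avoids $t$. Each of its edges is therefore either *old*, meaning that it lies in $Q_{<t}$, or *new*, of the form

$$a\xrightarrow{D}t\xrightarrow{\mathsf{RW}}b.$$

A new edge starts in $S(t)$ by definition, and ends outside $S(t)$ by Lemma 5.5. The cycle contains a new edge, so it leaves $S(t)$ and must enter it again. A new edge cannot enter $S(t)$. Nor can an old one, because $S(t)$ contains all $Q_{<t}$-predecessors of its members. This is a contradiction. ∎

**CP and SI.** The relation $Q$ is acyclic and has no edge into $t_0$. Choose any strict total order $\mathsf{AR}'\supseteq Q$ with $t_0$ first, and put

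$$\mathsf{VIS}'=\mathsf{Init}\cup(\mathsf{AR}'^{\,?};D).$$

Then $D\subseteq\mathsf{VIS}'\subseteq\mathsf{AR}'$ and $\mathsf{AR}';\mathsf{VIS}'\subseteq\mathsf{VIS}'$, so the axioms hold. Also $\mathsf{WW}\subseteq Q\subseteq\mathsf{AR}'$.

Suppose that $b\xrightarrow{\mathsf{VIS}'}t\xrightarrow{\mathsf{RW}}b$. Then $b\ne t_0$, so $b\xrightarrow{\mathsf{AR}'^{\,?}}a\xrightarrow{D}t$ for some $a$. But then $(a,b)\in D;\mathsf{RW}\subseteq\mathsf{AR}'$, a contradiction. Thus (2) holds, and Lemma 5.4 gives an execution with store $K_X$.

This completes the proof of Theorem 5.2. ∎

## 6 Applications

### 6.1 Dependency Graphs

A kv-store and its dependency graph carry the same data: the order of versions is $\mathsf{WW}(k)$, and the reader sets are the write-read edges for each key. The proof above therefore also yields the familiar graph conditions.

**Corollary 6.1.** *A kv-store belongs to $\mathsf{CM}(\mathsf{ET}_M)$ if and only if:*

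- *for CC and PSI, $D\cup\mathsf{WW}$ is acyclic and $D^+;\mathsf{RW}$ is irreflexive;*
- *for CP and SI, $Q$ is acyclic;*
- *for SER, $\mathsf{SO}\cup\mathsf{WR}\cup\mathsf{WW}\cup\mathsf{RW}$ is acyclic.*

*Proof.* Section 5.3 shows that the first two conditions are necessary. Its constructions use only these conditions: for CC and PSI, any total order containing $D\cup\mathsf{WW}$ with $t_0$ first serves as $\mathsf{AR}$. Sufficiency then follows from Theorem 5.2. For SER we have $\mathsf{VIS}=\mathsf{AR}$, and (2) says exactly that this total order contains $\mathsf{WW}$, $\mathsf{WR}$ and $\mathsf{RW}$. ∎

### 6.2 Programs

A program $P$ of [1] gives each of finitely many clients a sequential command over private variables. Each transaction runs on the last-write-wins snapshot of what it sees, and produces a fingerprint. The operational semantics commits this fingerprint as in Definition 4.1. The declarative semantics appends the transaction to an abstract execution, and checks the pairs of each axiom that end at it. Let $[\![P]\!]_{\mathsf{ET}_M}$ and $[\![P]\!]_{\mathsf{Ax}_M}$ be the final stores and the final executions of terminating runs, with convention 2 of §4 in force.

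**Corollary 6.2.** $[\![P]\!]_{\mathsf{ET}_M}=\{K_X\mid X\in[\![P]\!]_{\mathsf{Ax}_M}\}$.

*Proof.* A fingerprint records every value that a transaction takes from its snapshot. A run producing it can therefore be repeated on any snapshot that agrees with its reads. Say that $K$ *fits* $P$ if only clients of $P$ occur in $K$, and each client of $P$ has a terminating local run producing its fingerprints in $K$ in session order. Since clients share no variables, the left side consists of the stores in $\mathsf{CM}(\mathsf{ET}_M)$ that fit $P$.

Every pair in an axiom of Table 1 is witnessed by an $\mathsf{AR}$-increasing path. So checking the axioms at each commit is the same as checking them at the end, and the right side consists of the stores in $\mathsf{CM}(\mathsf{Ax}_M)$ that fit $P$. Apply Theorem 5.2. ∎

### 6.3 Arbitrary Execution Tests

We did not need the general technique of [1], but it too follows from (1). Let $\mathsf{ET}$ be any condition on commits $(K,u,F,K',u')$, replacing closure and shift in Definition 4.1. Let $\mathsf{Ax}$ be any set of axioms $A(X)\subseteq\mathsf{AR}$ that are *local*: a pair of $A(X)$ that lies in a prefix $Y$ of $X$ belongs to $A(Y)$.

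**Proposition 6.3.**

1. *Let $I(X,cl)$ be sets of transactions of $X$, unchanged when a transaction of another client is appended. Suppose that whenever $X\models\mathsf{Ax}$ and $\mathsf{ET}$ lets $cl$ commit $t$ to $K_X$, from a view $u\supseteq I(X,cl)$ to a view $u'$, one can append $t$ to $X$ to obtain an execution $X'$ in which $V(t)=u$, all axiom pairs ending at $t$ lie in $\mathsf{VIS}$, and $I(X',cl)\subseteq u'$. Then $\mathsf{CM}(\mathsf{ET})\subseteq\mathsf{CM}(\mathsf{Ax})$.*

2. *Suppose that for every $X\models\mathsf{Ax}$ and every $t\ne t_0$ in $X$, the test permits a commit $(K_{<t},V(t),F_t,K_{\le t},u')$ in which $u'\subseteq V(t')$ for the session successor $t'$ of $t$, if there is one. Then $\mathsf{CM}(\mathsf{Ax})\subseteq\mathsf{CM}(\mathsf{ET})$.*

*Proof.* For part 1, follow a trace, keeping an execution $X\models\mathsf{Ax}$ with the current store and with each $I(X,cl)$ inside the view of $cl$. Initially $X$ consists of $t_0$. Advances preserve these properties. Commits preserve them by the hypothesis, equation (1) and locality. For part 2, replay $X$ as in Lemma 5.3, using the given views $u'$. ∎

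## 7 Conclusions and Related Work

We have proved the equivalence of execution tests and axioms by choosing visibility and arbitration after the trace has ended. The new steps are Lemma 5.5, which replaces the separate invariant arguments for four models, and Lemma 5.6, which turns the check made at each commit into global acyclicity.

**Related work.** The definitions and Theorem 5.2 are due to Xiong et al. [1], as are the statements of Corollary 6.2 and Proposition 6.3. So are the ideas of replaying an execution in arbitration order and of adjusting the visibility of read-only transactions. See also the conference version [2] and Xiong's thesis [3]. Our comparison is with the text of [1].

Lemma 5.6 also closes a gap in that text. The soundness arguments for CP and SI [1, Appendices F.7 and F.9] maintain the auxiliary axiom $Q;\mathsf{VIS}\subseteq\mathsf{VIS}$ with the commit order as arbitration. They assume that a commit creates no $Q$-edge between older transactions. In the example of §2, however, committing $r$ creates the edge $b\xrightarrow{\mathsf{WR};\mathsf{RW}}a$. The auxiliary axiom then requires $q$ to see $b$, which committed after $q$.

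The necessity of (2) is among the algebraic laws of Cerone, Gotsman and Yang [8]. The graph conditions of Corollary 6.1 are not new: see Adya [4] for serialisability, and Fekete et al. [10] and Cerone and Gotsman [7] for snapshot isolation. Visibility relations of the forms $D^+$ and $\mathsf{AR}^?;D$ occur in [1, 7] and underlie the axioms of Biswas and Enea [9]. We took these forms from that work, and have proved every property of them that we use.

VerIso [11] mechanises the operational semantics in order to verify protocols. Ghasemirad et al. [12] refine it by a model whose views are sets of transactions, and note its resemblance to abstract executions. Francis [13] reformulates the semantics using minimal views, which are related to the least views in Lemma 5.3.
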